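\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[norelsize,ruled,vlined]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Phase retrieval at the shot-noise limit from very few masks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In coded diffraction imaging, an object of $M$ pixels is illuminated through $K$ masks, and a detector counts the diffracted photons.
The available stability guarantees for arbitrary objects use at least on the order of $\log M$ masks, and several lower bounds suggest that this is unavoidable.
We show that under photon noise, exponentially fewer masks suffice.
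We construct $K$ random masks and a fast estimator that recovers any given unit-norm signal from a dose of $N$ photons with squared error $\mathcal{O}(M/N)$, provided $N\geq K^3M^{1+2^{-cK}}$.
No number of masks gives a better rate.
Thus a constant number of masks attains the optimal rate when $N\geq M^{1+\varepsilon}$, and $\mathcal{O}(\log\log M)$ masks attain it down to $N\approx M(\log\log M)^3$.
By contrast, adversarial noise of the same size forces $N\gtrsim M^{1+2/K}$.
The estimator combines polarization with a multiscale form of angular synchronization that needs no spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

A diffraction pattern records the magnitudes of an object's Fourier coefficients and loses their phases.
Cand\`{e}s, Eldar, Strohmer and Voroninski~\cite{CESV} proposed to make up for this loss by recording several patterns, each through a different mask.
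Such an experiment has two costs.
Every mask must be produced and exposed, and every photon damages the sample.
One would like to know how few masks allow for stable and efficient reconstruction without wasting photons.

So far, the answer has been logarithmic in the number $M$ of pixels.
Bandeira, Chen and Mixon~\cite{BCM} used the polarization method of~\cite{ABFM} to construct $\mathcal{O}(\log M)$ masks that determine every signal.
They showed that the spectral gap behind their method requires this many, and they left stability open.
For masks with independent entries, PhaseLift was shown to recover any given signal from $\mathcal{O}(\log^4M)$ masks~\cite{CLS}, then $\mathcal{O}(\log^2M)$~\cite{GKK}, and recently $\mathcal{O}(\log M)$~\cite{HL}.
The last bound matches a lower bound for erasure masks from~\cite{GKK}.
Stability with $\mathcal{O}(\log M)$ masks, up to logarithmic factors in the error, is due to Cai, Jin, Wu and Xia~\cite{CJWX}; see also~\cite{HWZ}.
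Stable recovery from fewer masks is possible under assumptions on the signal~\cite{JEH}.
For photon noise, optimal rates are known when the measurement vectors are unstructured~\cite{CC,HLN}.

In this paper, we show that the logarithm is a feature of worst-case noise and of masks that take few values.
Photon noise does not call for it.

To describe the model, let $G=\mathbb{Z}_{M_1}\times\mathbb{Z}_{M_2}\times\mathbb{Z}_{M_3}$ and $M=|G|$, so that signals, images and volumes are all covered.
Write $\chi_\theta(z)=\exp(2\pi i\sum_a\theta_az_a/M_a)$ and
\begin{equation*}
\widehat{y}(\theta):=\sum_{z\in G}y(z)\overline{\chi_\theta(z)},
\qquad\text{so that}\qquad
\avg_\theta|\widehat{y}(\theta)|^2=\|y\|^2,
\end{equation*}
where $\avg$ denotes the uniform average.
We absorb exposure times into the masks $d_1,\ldots,d_K\in\mathbb{C}^G$, and we limit the total dose by requiring
\begin{equation}
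\label{eq.dose}
\sum_{k=1}^K|d_k(z)|^2\leq1\qquad\forall z\in G.
\end{equation}
For a unit vector $x\in\mathbb{C}^G$ and a known dose $N$, the data are independent counts
\begin{equation}
\label{eq.model}
n_k(\theta)\sim\operatorname{Poisson}\big(\lambda|\widehat{d_kx}(\theta)|^2\big),
\qquad\lambda:=N/M.
\end{equation}
The expected total count is at most $N$.
Error is measured by $\dist(y,x):=\min_{|\gamma|=1}\|y-\gamma x\|$.

Our main result (Theorem~\ref{thm.main}) provides $K$ random masks and an estimator $\tilde{x}$ such that, for every $x$, with probability at least $0.99$,
\begin{equation*}
\dist(\tilde{x},x)^2\leq C\,\frac{M}{N}
\qquad\text{whenever}\qquad
N\geq K^3M^{1+2^{-cK}}.
\end{equation*}
Nothing is assumed about $x$, which may be flat, sparse or a single spike.
The rate $M/N$ is optimal over all ensembles of masks and all estimators (Theorem~\ref{thm.minimax}).
It is attained by $\mathcal{O}(\log(1/\varepsilon))$ masks when $N\geq M^{1+\varepsilon}$, and by $\mathcal{O}(\log\log M)$ masks when $N\geq CM(\log\log M)^3$.
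At the latter dose, adversarial noise of the same size requires $\Omega(\log M/\log\log\log M)$ masks (Theorem~\ref{thm.adversary}).
As in~\cite{CJWX,CLS,GKK,HL}, the signal is fixed before the masks are drawn.

The masks are of the type introduced in~\cite{BCM}.
They measure relative phases along the edges of a Cayley graph of $G$.
With so few masks, this graph is far from an expander, and two difficulties arise.
Any bias in the relative phases accumulates along long paths, and dark frequencies, at which relative phases are unreliable, might disconnect the graph.
In the next section, we remove the bias exactly by assigning a random angle to each photon.
In Section~3, we handle dark frequencies with a renormalization step, which spends a bounded number of masks to raise the error to a power larger than one.
Multiscale synchronization on grids, and the possibility of synchronizing phases in dimension three and higher, go back to Abbe, Massouli\'{e}, Montanari, Sly and Srivastava~\cite{AMMSS}; see also~\cite{ElA}.
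The difference here is that the noise level varies across the graph in a pattern dictated by an arbitrary signal.
Section~4 contains the main theorem and the two lower bounds, and Section~5 describes what remains open.

Throughout, $C$ denotes an absolute constant that may change from line to line, $\mathbb{T}$ is the unit circle, and $\arg$ takes values in $(-\pi,\pi]$.
We often use the elementary bound
\begin{equation}
\label{eq.arg}
|\arg w|\leq\pi|w-1|,
\end{equation}
which also holds for $w=0$, whichever argument is assigned to it.

\section{How to polarize photon counts}

Take $\omega=e^{2\pi i/3}$.
The polarization identity recovers $\overline{p}p'$ from the three intensities $|p+\omega^rp'|^2$.
Applied to photon counts, it gives an unbiased estimate of $\overline{p}p'$, but the \textit{phase} of this estimate need not be unbiased, since Poisson noise is skewed.
The following lemma produces a phase whose error is exactly symmetric.

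\begin{lemma}
\label{lem.dither}
Take nonzero $p,p'\in\mathbb{C}$, $\kappa>0$, and independent counts $n_r\sim\operatorname{Poisson}(\kappa|p+\omega^rp'|^2)$ for $r=0,1,2$.
Give each of the $n_r$ photons an independent angle $\alpha$ with density $\frac{1}{2\pi}(1+\cos(\alpha+2\pi r/3))$, and let $W$ be the sum of $e^{i\alpha}$ over all photons.
Put $Z=W/|W|$, or draw $Z$ uniformly from $\mathbb{T}$ if $W=0$.
Then $\eta:=\arg(Zp\overline{p'})$ has a symmetric distribution, and
\begin{equation*}
\E\eta^2\leq CR,\qquad\E\eta^4\leq CR^2,
\qquad\text{where }R:=\min\big\{1,\kappa^{-1}(|p|^{-2}+|p'|^{-2})\big\}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $S=|p|^2+|p'|^2$ and $\overline{p}p'=we^{i\varphi}$ with $w>0$.
By the marking and superposition theorems, the angles form a Poisson process on the circle with intensity
\begin{equation*}
\frac{\kappa}{2\pi}\sum_{r=0}^2\Big(S+2w\cos\big(\varphi+\tfrac{2\pi r}{3}\big)\Big)\Big(1+\cos\big(\alpha+\tfrac{2\pi r}{3}\big)\Big)
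=\frac{3\kappa}{2\pi}\big(S+w\cos(\alpha-\varphi)\big).
\end{equation*}
This intensity is invariant under reflection about $\varphi$, and $\eta=\pi$ has probability zero, so $\eta$ is symmetric.
With $\Lambda=3\kappa S$, the cumulant formula for Poisson sums gives
\begin{equation*}
\E W=\tfrac32\kappa we^{i\varphi},\qquad\E|W-\E W|^2=\Lambda,\qquad\E|W-\E W|^4=\Lambda+2\Lambda^2.
\end{equation*}
Since $|\eta|\leq\pi$, we may assume $R=S/(\kappa w^2)<1$.
Then $\Lambda/|\E W|^2=4R/3$, and $\Lambda\geq\Lambda R=3S^2/w^2\geq12$.
Now apply \eqref{eq.arg} to $W/\E W$.
\end{proof}

Let $g_1,\ldots,g_{10}\in\mathbb{T}^G$ have independent uniformly distributed entries, and put $v_l:=\widehat{g_lx}$.
We call $\{g_l/\sqrt{40}\}_{l=1}^{10}$ the \textit{plain masks}.
Following~\cite{BCM}, we compare different frequencies by modulating.
The \textit{interferometer} with shift $b\in G$ and exposure $t\in(0,1]$ consists of the $300$ masks
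\begin{equation*}
\sqrt{t/600}\,\big(g_l+\omega^r\overline{\chi_b}\,g_{l'}\big),
\qquad l,l'\in\{1,\ldots,10\},\quad r\in\{0,1,2\}.
\end{equation*}
These contribute $t$ to the sum in \eqref{eq.dose}.
Their counts at $\theta$ have means $\frac{\lambda t}{600}|v_l(\theta)+\omega^rv_{l'}(\theta+b)|^2$.

From now on, assume $K_0\leq K\leq\sqrt{\log M}$ for a sufficiently large absolute constant $K_0$, and put
\begin{equation*}
I:=\lfloor K/5000\rfloor,\qquad q:=\lceil M^{1/I}\rceil.
\end{equation*}
Then $e^{5000\sqrt{\log M}}\leq q\leq M^{2/I}$, and in particular $q\geq K^3$.

\begin{definition}
\label{def.masks}
Our ensemble consists of the plain masks and the following interferometers, where all random shifts are independent and uniform on $G$:
\begin{itemize}
\item[(i)] For each level $j=0,\ldots,I-1$, seven random shifts $b_j=(b_{j,1},\ldots,b_{j,7})$, each with exposure $1/(22I)$.
\item[(ii)] The digit shifts, each with exposure $1/(22I)$. These have one nonzero coordinate, say the $a$th, which is a power $q^i<M_a$ with $i\geq0$.
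\item[(iii)] Seven random shifts $b_*=(b_{*,1},\ldots,b_{*,7})$ and the zero shift, each with exposure $1/32$.
\end{itemize}
\end{definition}

There are at most $I+3$ digit shifts, and every member of $G$ is a sum of at most $(I+3)q$ of them.
Hence there are at most $10+300(8I+11)\leq K$ masks, and they satisfy \eqref{eq.dose}.
They depend on neither $x$ nor $N$.
We refer to an interferometer by its shift, regarding two interferometers as different even if their shifts happen to coincide.

At each frequency, we work with the plain mask that looks brightest.
Let $l(\theta)$ be the index of the largest plain count at $\theta$, taking the smallest index in case of a tie, and put
\begin{equation*}
p(\theta):=v_{l(\theta)}(\theta),\qquad
u(\theta):=\frac{p(\theta)}{|p(\theta)|},\qquad
\rho(\theta):=\min\Big\{1,\frac{1}{\lambda|p(\theta)|^2}\Big\}.
\end{equation*}

\begin{lemma}
\label{lem.dark}
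Almost surely, every $v_l(\theta)$ is nonzero.
Moreover, $\E\rho(\theta)^2\leq C/\lambda^2$ for every $\theta$.
\end{lemma}

\begin{proof}
We claim that $\Pr(|v_l(\theta)|\leq s)\leq C\sqrt{s}$ for all $s>0$, which gives the first statement.
If some $|x(z)|\geq\sqrt{s}$, condition on the other entries of $g_l$.
Then $v_l(\theta)$ is uniform on a circle of radius at least $\sqrt{s}$, and the claim follows.
Otherwise, it follows from the Berry--Esseen theorem applied to $\operatorname{Re}v_l(\theta)$, which has variance $1/2$ and summands bounded by $\sqrt{s}$.

Thus $\beta:=\max_l|v_l(\theta)|$ satisfies $\Pr(\beta\leq s)\leq Cs^5$, and so $\E\beta^{-4}\leq C$.
For independent Poisson variables $n,n'$ with means $a\leq a'$, the Chernoff bound gives $\Pr(n\geq n')\leq\exp(-(\sqrt{a'}-\sqrt{a})^2)$.
Given the masks, we therefore have $|p(\theta)|<\beta/2$ with probability at most $9e^{-\lambda\beta^2/160}$.
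It follows that
\begin{equation*}
\E\rho(\theta)^2\leq\E\big[16(\lambda\beta^2)^{-2}+9e^{-\lambda\beta^2/160}\big]\leq C\lambda^{-2}\E\beta^{-4}.\qedhere
\end{equation*}
\end{proof}

For each shift $b$ and frequency $\theta$, apply Lemma~\ref{lem.dither} to the three counts at $\theta$ with $(l,l')=(l(\theta),l(\theta+b))$.
The result is a \textit{link}
\begin{equation*}
Z_0(\theta,b)=u(\theta+b)\overline{u(\theta)}\,e^{i\eta_0(\theta,b)}.
\end{equation*}
We call $\eta_0(\theta,b)$ a \textit{raw error located at} $\theta$.
Let $\E_0$ denote expectation conditional on the masks and the plain counts.
Under this conditioning, the raw errors are independent and symmetric, and for a shift with exposure $t$,
\begin{equation}
\label{eq.raw}
\E_0\eta_0(\theta,b)^2\leq\frac{C}{t}\big(\rho(\theta)+\rho(\theta+b)\big),
\qquad
\E_0\eta_0(\theta,b)^4\leq\frac{C}{t^2}\big(\rho(\theta)^2+\rho(\theta+b)^2\big).
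\end{equation}

\section{Accurate links from few shifts}

We would like to recover $u$ by multiplying links along the digit shifts, but the paths are long and the errors are far too large.
We will instead replace $u$ by nearby phases $H_1,H_2,\ldots$, and compute links between these which are increasingly accurate.
Roughly, $H_{j+1}(\theta)$ is the overall phase of a box of frequencies with corner $\theta$.
A link between two boxes is an average of many links between their members, and so it has a smaller error.

For $w_k\in\mathbb{T}$, the \textit{circular mean} $\cm_k(w_k)$ is $\sum_kw_k/|\sum_kw_k|$, or the first $w_k$ if the sum vanishes.

\subsection{Synchronizing one box}

Let $Q=\{0,\ldots,m-1\}^7$ and $n=m^7$.
Suppose each grid edge $e=(k,k')$, oriented in the increasing direction, carries a link $Z_e\in\mathbb{T}$.
Traversing an edge backwards contributes $\overline{Z_e}$.
For $Y,Y'\in\mathbb{T}^Q$, write $\Delta(Y,Y'):=\dist(Y,Y')/\sqrt{n}$.

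\begin{algorithm}[h]
\caption{Synchronizing a box}
\label{alg.box}
\SetAlgoLined
\KwIn{Links $Z_e$ on the edges of $Q$}
\KwOut{$Y\in\mathbb{T}^Q$ with $Y_0=1$}
\For{$a,k\in Q$}{
$Y^a_k\leftarrow$ product of links on the path from $a$ to $k$ that corrects coordinates in order
}
Take the first $a$ that minimizes $\avg_{a'}\Delta(Y^a,Y^{a'})$, and output $Y=Y^a/Y^a_0$
\end{algorithm}

This takes $\mathcal{O}(n^3)$ operations, and it has two symmetries.
Multiplying each $Z_{(k,k')}$ by $\gamma_{k'}\overline{\gamma_k}$, with $\gamma\in\mathbb{T}^Q$, multiplies $Y_k$ by $\gamma_k\overline{\gamma_0}$.
Conjugating all links conjugates $Y$.
Both hold because the distances $\Delta(Y^a,Y^{a'})$ do not change.

\begin{lemma}
\label{lem.box}
Suppose $Z_e=H_{k'}\overline{H_k}e^{i\eta_e}$ for every $e=(k,k')$, where $H\in\mathbb{T}^Q$, and put $s:=\frac1n\sum_e\eta_e^2$.
Define $H':=\cm_k(H_k\overline{Y_k})$ and $\psi_k:=\arg(H_k\overline{Y_k}\,\overline{H'})$.
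Then
\begin{equation*}
\sum_k\sin\psi_k=0\qquad\text{and}\qquad\avg_k\psi_k^2\leq Cm^2s.
\end{equation*}
\end{lemma}

\begin{proof}
Each of the $n^2$ paths has at most $7m$ edges, and each edge lies on at most $m^8$ paths.
By Cauchy--Schwarz,
\begin{equation*}
\avg_a\Delta(Y^a,H)^2\leq\frac{7m\cdot m^8}{n^2}\sum_e\eta_e^2=7m^2s.
\end{equation*}
By the triangle inequality, the minimum in Algorithm~\ref{alg.box} is at most $2\avg_a\Delta(Y^a,H)$, and so $\Delta(Y,H)\leq3\avg_a\Delta(Y^a,H)$.
The phase $H'$ attains the minimum that defines $\Delta(Y,H)$, and hence $\avg_k|e^{i\psi_k}-1|^2\leq63m^2s$.
Finally, $\sum_ke^{i\psi_k}=|\sum_kH_k\overline{Y_k}|$ is real.
\end{proof}

\subsection{Renormalization}

Take $c=10^{-5}$, and assume until the end of the proof of Theorem~\ref{thm.main} that
\begin{equation}
\label{eq.lambda}
\lambda\geq K^3M^{2^{-cK}}.
\end{equation}
The side lengths of our boxes are
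\begin{equation*}
\bar m:=q^3,\qquad
m_0:=\min\{\bar m,\lfloor\lambda^{1/100}\rfloor\},\qquad
m_{j+1}:=\min\{\bar m,\lfloor m_j^{9/8}\rfloor\}.
\end{equation*}
Let $J$ be the smallest integer with $m_{J-1}=\bar m$.
One further box, used in Section~4, has side $m_*:=\min\{\bar m^2,\lfloor\lambda^{1/10}\rfloor\}$.
Write $Q_j$ and $Q_*$ for the corresponding boxes, and $n_j$ and $n_*$ for their sizes.

Since $K_0$ is large, so is $m_0$, and $m_{j+1}\geq m_j^{1.1}$ unless $m_{j+1}=\bar m$.
This has two consequences.
First, $\prod_{j<J}m_j\leq\bar m^{12}$.
Second, if $J\geq2$, then $1.1^{J-2}\log m_0\leq\log\bar m\leq\log M$, while \eqref{eq.lambda} gives $\log m_0\geq2^{-cK}(\log M)/200$.
Hence $J\leq58+8cK\leq I$, and so Definition~\ref{def.masks} supplies enough levels.

Call a shift \textit{active at level $j$} if it is a digit shift or belongs to one of $b_j,\ldots,b_{J-1}$.
For $k\in\mathbb{Z}^7$, write $k\cdot b_j:=\sum_ik_ib_{j,i}$.

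\begin{algorithm}[h]
\caption{Renormalizing the links}
\label{alg.renorm}
\SetAlgoLined
\KwIn{The links $Z_0$}
\KwOut{Links $Z_J$ for the digit shifts}
\For{$j=0$ \KwTo $J-1$}{
\For{$\theta\in G$}{
Give the edge of $Q_j$ that leaves $k$ in direction $i$ the link $Z_j(\theta+k\cdot b_j,b_{j,i})$\\
Let $Y(\theta)$ be the output of Algorithm~\ref{alg.box}
}
\For{$\theta\in G$ and $b$ active at level $j+1$}{
$Z_{j+1}(\theta,b)\leftarrow\cm_{k\in Q_j}\big(Z_j(\theta+k\cdot b_j,b)\,Y_k(\theta)\,\overline{Y_k(\theta+b)}\big)$
}
}
\end{algorithm}

For the analysis, put $H_0:=u$, and with $Y$ as computed at level $j$, define
\begin{gather*}
H_{j+1}(\theta):=\cm_{k\in Q_j}\big(H_j(\theta+k\cdot b_j)\overline{Y_k(\theta)}\big),\\
\eta_j(\theta,b):=\arg\big(Z_j(\theta,b)\overline{H_j(\theta+b)}H_j(\theta)\big),
\qquad
\delta_j(\theta):=\arg\big(H_j(\theta)\overline{u(\theta)}\big).
\end{gather*}
Thus $\eta_j$ is the error in a link, and $\delta_j$ is the drift of $H_j$ away from $u$.
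Put $B_j:=\{\sum_{i<j}k_i\cdot b_i:k_i\in Q_i\}$, with $B_0=\{0\}$.

\begin{lemma}
\label{lem.local}
Condition on the masks and the plain counts.
Then $\delta_j(\theta)$ is a function of the raw errors located in $\theta+B_j$, and $\eta_j(\theta,b)$ is a function of those located in $\theta+B_j+\{0,b\}$.
Furthermore, $\E_0\sin\delta_j(\theta)=\E_0\sin\eta_j(\theta,b)=0$.
\end{lemma}

\begin{proof}
Replace $u$ by $1$ while keeping the raw errors.
By the first symmetry of Algorithm~\ref{alg.box} and induction, this multiplies $Z_j(\theta,b)$ by $\overline{u(\theta+b)}u(\theta)$ and $H_j(\theta)$ by $\overline{u(\theta)}$.
So $\eta_j$ and $\delta_j$ do not change, and we may assume $u=1$.
The statements about location now hold for $H_j$ and $Z_j$ by induction, since $Y(\theta)$ only uses links with both endpoints in $\theta+Q_j\cdot b_j$.
By the second symmetry, negating all raw errors conjugates every $Z_j$ and $H_j$.
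This operation preserves the joint distribution of the raw errors, and it negates both sines.
\end{proof}

To obtain independence from Lemma~\ref{lem.local}, we need the boxes not to wrap onto themselves.
Let $\mathcal{N}$ be the event that
\begin{equation*}
k_0\cdot b_0+\cdots+k_{J-1}\cdot b_{J-1}+k_*\cdot b_*
\end{equation*}
is neither zero nor plus or minus a digit shift whenever the vectors $k_j,k_*\in\mathbb{Z}^7$ are not all zero, $\|k_j\|_\infty\leq m_j$ and $\|k_*\|_\infty\leq m_*$.
If $h$ is the greatest common divisor of the coefficients, then this sum is uniform on the subgroup $hG$, which has index at most $h^3\leq\bar m^6$.
There are at most $(m_*\prod_jm_j)^{14}\leq\bar m^{196}$ choices of coefficients.
Since $\bar m\leq M^{6/I}$, a union bound gives
\begin{equation}
\label{eq.N}
\Pr(\mathcal{N}^\mathrm{c})\leq(2I+7)\bar m^{202}/M\leq M^{-1/2}.
\end{equation}

We now bound the errors in terms of the pattern of dark frequencies.
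For a large absolute constant $C_1$, define
\begin{equation*}
V_0:=\min\{\pi^2,C_1K\rho\},
\qquad
V_{j+1}:=\min\big\{\pi^2,\ C_1m_j^4\big(\bar V_j^2+\bar V_j/n_j\big)\big\},
\end{equation*}
where $\bar V_j(\theta):=\avg_{k\in Q_j}V_j(\theta+k\cdot b_j)$.

\begin{lemma}
\label{lem.step}
On $\mathcal{N}$, for every $j\leq J$, every $\theta$ and every $b$ active at level $j$,
\begin{equation}
\label{eq.link}
\E_0\eta_j(\theta,b)^2\leq V_j(\theta)+V_j(\theta+b).
\end{equation}
Also, for $j<J$, the angle $\arg(H_j(\theta)\overline{H_{j+1}(\theta)})$ has conditional second moment at most $Cm_j^9\bar V_j(\theta)$.
\end{lemma}

\begin{proof}
For $j=0$, \eqref{eq.link} follows from \eqref{eq.raw}.
Assume it holds for some $j<J$, and write $m=m_j$, $n=n_j$ and $\theta_k=\theta+k\cdot b_j$.
Apply Lemma~\ref{lem.box} to the box at $\theta$ with $H_k=H_j(\theta_k)$, so that $H'=H_{j+1}(\theta)$, and call the resulting quantities $s$ and $\psi_k$.
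Define $s'$ and $\psi_k'$ in the same way at $\theta+b$.
With $\zeta_k:=\eta_j(\theta_k,b)$, the definitions give
\begin{equation*}
e^{i\eta_{j+1}(\theta,b)}=\cm_k\big(e^{i(\zeta_k+\psi_k'-\psi_k)}\big).
\end{equation*}
Next,
\begin{equation*}
\big|e^{i(\zeta+\psi'-\psi)}-1-i(\sin\zeta+\sin\psi'-\sin\psi)\big|\leq C(\zeta^2+\psi^2+\psi'^2).
\end{equation*}
The sines of the $\psi_k$ sum to zero, as do those of the $\psi_k'$.
So \eqref{eq.arg} and Lemma~\ref{lem.box} yield
\begin{equation}
\label{eq.quadratic}
|\eta_{j+1}(\theta,b)|\leq C\big(|\avg_k\sin\zeta_k|+\avg_k\zeta_k^2+m^2s+m^2s'\big).
\end{equation}

On $\mathcal{N}$, the sets $\theta_k+B_j+\{0,b\}$ are pairwise disjoint.
By Lemma~\ref{lem.local}, the $\zeta_k$ are conditionally independent and their sines have mean zero.
With $U:=\bar V_j(\theta)+\bar V_j(\theta+b)$, and using $\zeta_k^4\leq\pi^2\zeta_k^2$, we get
\begin{equation*}
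\E_0(\avg_k\sin\zeta_k)^2\leq U/n,
\qquad
\E_0(\avg_k\zeta_k^2)^2\leq U^2+\pi^2U/n.
\end{equation*}
Similarly, the errors on two edges of the box at $\theta$ are independent unless the edges share a vertex.
Hence $\E_0s\leq14\bar V_j(\theta)$, and the conditional variance of $s$ is at most $C\bar V_j(\theta)/n$.
The same holds for $s'$ at $\theta+b$.
Squaring \eqref{eq.quadratic} now gives \eqref{eq.link} for $j+1$, provided $C_1$ is large enough.
The truncation at $\pi^2$ is harmless, since $\eta_{j+1}^2\leq\pi^2$.

Finally, since $Y_0=1$, the angle in the last statement is $\psi_0$, and $\psi_0^2\leq n\avg_k\psi_k^2\leq Cm^9s$.
\end{proof}

The map from $V_j$ to $V_{j+1}$ makes progress only where $\bar V_j$ is small.
If the large values of $V_j$ filled entire boxes, they would persist.
This is why each level has its own shifts: $b_j$ is independent of $V_j$, and so the following lemma applies.

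\begin{lemma}
\label{lem.average}
Take $f\colon G\to[0,\pi^2]$ with $\avg f=\mu$, draw $b$ uniformly from $G^7$, and put $\bar f(\theta):=\avg_{k\in Q}f(\theta+k\cdot b)$.
Then $\E\avg_\theta\bar f(\theta)^2\leq C(\mu^2+\mu/n)$.
\end{lemma}

\begin{proof}
The left-hand side is the average over $k,k'\in Q$ of $\E\avg_\theta f(\theta)f(\theta+(k-k')\cdot b)$.
The pairs with $k=k'$ contribute at most $\pi^2\mu/n$.
For any other pair, let $h<m$ be the greatest common divisor of the entries of $k-k'$.
Then $(k-k')\cdot b$ is uniform on a subgroup of index at most $h^3$, and since $f\geq0$, the term is at most $h^3\mu^2$.
The proportion of pairs with a given $h$ is at most $(\lceil m/h\rceil/m)^7\leq(2/h)^7$, and $\sum_hh^{-4}<\infty$.
\end{proof}

\begin{theorem}
\label{thm.links}
Put $F(\theta):=\E_0\delta_J(\theta)^2$.
With probability at least $0.997$ over the masks and the plain counts, $\mathcal{N}$ holds and
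\begin{equation}
\label{eq.good}
\avg V_J\leq\frac{CK}{\lambda\bar m^2},
\qquad
\avg F\leq\frac{CKm_0^9}{\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\mu_j=\avg V_j$.
By Lemma~\ref{lem.dark} and Markov's inequality, $\mu_0\leq\nu_0:=CK/\lambda$ with probability at least $0.999$.
Define $\nu_{j+1}:=\nu_j/m_j^2$.
Since $m_{j+1}\leq m_j^{9/8}$ and $K\leq\lambda^{1/3}$,
\begin{equation}
\label{eq.decay}
m_{j+1}^9\nu_{j+1}\leq m_j^{-7/8}\cdot m_j^9\nu_j,
\qquad
m_0^9\nu_0\leq C\lambda^{0.09-2/3}\leq1.
\end{equation}
In particular, $\nu_j\leq1/n_j$.
Condition on $V_j$, and suppose $\mu_j\leq\nu_j$.
Lemma~\ref{lem.average} bounds the conditional expectation of $\mu_{j+1}$ by
\begin{equation*}
Cm_j^4(\nu_j^2+\nu_j/n_j)\leq C\nu_j/m_j^3.
\end{equation*}
So $\mu_{j+1}>\nu_{j+1}$ has conditional probability at most $C/m_j$.
These probabilities sum to at most $C/m_0$.
Together with \eqref{eq.N}, this shows that with probability at least $0.997$, the event $\mathcal{N}$ holds and $\mu_j\leq\nu_j$ for all $j\leq J$.

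The first bound in \eqref{eq.good} follows, since $m_{J-1}=\bar m$.
For the second, Lemma~\ref{lem.step}, Minkowski's inequality and \eqref{eq.decay} give
\begin{equation*}
(\avg F)^{1/2}\leq C\sum_{j<J}(m_j^9\nu_j)^{1/2}\leq C(m_0^9\nu_0)^{1/2}.\qedhere
\end{equation*}
\end{proof}

\section{Reconstruction at the optimal rate}

The links $Z_J$ are accurate enough to be multiplied along paths of digit shifts, and this recovers $H_J$.
However, our bound on the squared drift of $H_J$ exceeds the desired $1/\lambda$ by a factor of $Km_0^9$.
We remove this factor by averaging once more, using the well-exposed shifts $b_*$.
The paths for this step come from the classical flow of finite energy on a transient lattice (see~\cite{LP}).

\begin{lemma}
\label{lem.flow}
There are increasing lattice paths $\Gamma_k$ from $0$ to each $k\in Q$ such that the proportion $\phi(e)$ of paths that use the edge $e$ satisfies $\sum_e\phi(e)^2\leq C$.
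\end{lemma}

\begin{proof}
Let $\Gamma_k$ follow $\lfloor\sigma k\rfloor$ as $\sigma$ runs from $0$ to $1$, making simultaneous increments one at a time.
Suppose $e$ starts at $y$, with $\|y\|_\infty=h\geq2$, and lies on $\Gamma_k$.
Then $\|\sigma k-y\|_\infty\leq1$ for some $\sigma\geq(h-1)/m$, and so $k$ is within $\ell_\infty$ distance $2m/h$ of the ray through $y$.
At most $Cm(m/h)^6$ points of $Q$ have this property, and hence $\phi(e)\leq Ch^{-6}$.
There are at most $Ch^6$ edges with a given $h\geq2$, and boundedly many with $h<2$.
\end{proof}

\begin{algorithm}[h]
\caption{Reconstruction}
\label{alg.main}
\SetAlgoLined
\KwIn{Counts from the masks of Definition~\ref{def.masks}, dose $N$}
\KwOut{Estimate $\tilde x$}
Form the links $Z_0$ and run Algorithm~\ref{alg.renorm}\\
Draw $\theta_0$ uniformly from $G$\\
\For{$h\in G$}{
Take a fixed expression of $h$ as a sum of at most $(I+3)q$ digit shifts\\
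$A(\theta_0+h)\leftarrow$ product of the links $Z_J$ along the resulting path from $\theta_0$
}
\For{$\theta\in G$}{
For $k\in Q_*$, let $P_k$ be the product of the links $Z_0$ along the path $\theta+\Gamma_k\cdot b_*$\\
$\tilde u(\theta)\leftarrow\cm_{k\in Q_*}\big(A(\theta+k\cdot b_*)\overline{P_k}\big)$\\
Obtain $Z'(\theta)$ from Lemma~\ref{lem.dither}, using the zero shift and $(l,l')=(l(\theta),1)$\\
$\tilde v(\theta)\leftarrow\sqrt{40n_1(\theta)/\lambda}\ \tilde u(\theta)Z'(\theta)$, where $n_1(\theta)$ is the first plain count
}
Output $\overline{g_1}$ times the inverse Fourier transform of $\tilde v$
\end{algorithm}

\begin{theorem}
\label{thm.main}
There are absolute constants $K_0$, $C$ and $c>0$ with the following property.
Suppose
\begin{equation*}
K_0\leq K\leq\sqrt{\log M}
\qquad\text{and}\qquad
N\geq K^3M^{1+2^{-cK}},
\end{equation*}
and take any unit vector $x\in\mathbb{C}^G$.
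Draw the at most $K$ masks of Definition~\ref{def.masks} and the counts \eqref{eq.model}.
Then with probability at least $0.99$, the output of Algorithm~\ref{alg.main} satisfies
\begin{equation*}
\dist(\tilde x,x)^2\leq C\,\frac{M}{N}.
\end{equation*}
The expected number of arithmetic operations and random draws is $\mathcal{O}(N+M^{1+C/K})$.
\end{theorem}

\begin{proof}
Forming the links takes $\mathcal{O}(1)$ operations per photon and per count.
The remaining steps take $\mathcal{O}(M\bar m^{23})$ operations, and $\bar m\leq M^{6/I}$.
This gives the running time.

Put $\gamma:=\overline{H_J(\theta_0)}$ and $\epsilon(\theta):=\arg(\tilde u(\theta)\overline{\gamma u(\theta)})$, and let $\eta'(\theta)$ be the error in $Z'(\theta)$.
By Parseval's identity, $\|\tilde x-\gamma x\|^2=\avg|\tilde v-\gamma v_1|^2$, and at each frequency,
\begin{equation*}
|\tilde v-\gamma v_1|\leq\big|\sqrt{40n_1/\lambda}-|v_1|\big|+|v_1||\eta'|+|v_1||\epsilon|.
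\end{equation*}
A Poisson variable $n$ with mean $a$ satisfies $\E(\sqrt n-\sqrt a)^2\leq\E(n-a)^2/a=1$, so the first term has second moment at most $40/\lambda$.
Since $\E|v_1(\theta)|^4\leq2$, Lemma~\ref{lem.dark} and Cauchy--Schwarz give
\begin{equation}
\label{eq.weighted}
\E\big[|v_1(\theta)|^2\rho(\theta')\big]\leq C/\lambda\qquad\forall\theta,\theta'\in G.
\end{equation}
By Lemma~\ref{lem.dither}, the second term has second moment at most $C\,\E[|v_1|^2\rho]+C/\lambda\leq C/\lambda$.

It remains to bound $\avg|v_1|^2\epsilon^2$.
This is at most $\avg w\epsilon^2+\pi^2X$, where
\begin{equation*}
w:=\min\{|v_1|^2,m_0\},\qquad X:=\avg|v_1|^2\mathbf{1}\{|v_1|^2>m_0\}.
\end{equation*}
Hoeffding's inequality gives $\Pr(|v_1(\theta)|^2>y)\leq4e^{-y/4}$.
If $m_0=\lfloor\lambda^{1/100}\rfloor$, then $\E X\leq C/\lambda$.
If $m_0=\bar m$, then $\Pr(X\neq0)\leq4Me^{-\bar m/4}\leq0.001$.
In either case, $X\leq C/\lambda$ with probability at least $0.999$.

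Let $\mathcal{G}$ be the event of Theorem~\ref{thm.links}.
By Markov's inequality, it now suffices to prove
\begin{equation}
\label{eq.goal}
\E\big[\mathbf{1}_\mathcal{G}\avg w\epsilon^2\big]\leq C/\lambda.
\end{equation}
Write $A=\gamma H_Je^{i\tau}$, where $\tau(\theta)$ is the sum of the errors $\eta_J$ along the path from $\theta_0$ to $\theta$.
Fix $\theta$, put $\theta_k=\theta+k\cdot b_*$, and let $\xi_k$ be the sum of the raw errors in $P_k$.
Then
\begin{equation*}
e^{i\epsilon(\theta)}=\cm_k\big(e^{i(\tau(\theta_k)+\delta_J(\theta_k)-\xi_k)}\big),
\end{equation*}
and so \eqref{eq.arg} gives $|\epsilon(\theta)|\leq C(T_1+T_2+T_3+T_4)$, where
\begin{gather*}
T_1=|\avg_k\xi_k|,\qquad T_2=\avg_k\xi_k^2,\\
T_3=|\avg_k\sin\delta_J(\theta_k)|+\avg_k\delta_J(\theta_k)^2,\qquad T_4=\avg_k|\tau(\theta_k)|.
\end{gather*}
We treat these in turn, using $w\leq|v_1|^2$ for $T_1$ and $w\leq m_0$ for the others.

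First, $\avg_k\xi_k=\sum_e\phi(e)\eta_e$, where $\eta_e$ is the raw error on the image of the edge $e$.
On $\mathcal{N}$, these raw errors are distinct, and so they are conditionally independent with mean zero.
Their exposure is $1/32$, and $b_*$ is independent of $v_1$ and $\rho$.
Thus \eqref{eq.raw}, \eqref{eq.weighted} and Lemma~\ref{lem.flow} give
\begin{equation*}
\E[\mathbf{1}_\mathcal{G}w(\theta)T_1^2]\leq\frac{C}{\lambda}\sum_e\phi(e)^2\leq\frac{C}{\lambda}.
\end{equation*}

Second, each $\xi_k$ has at most $7m_*$ terms.
By \eqref{eq.raw} and Lemma~\ref{lem.dark},
\begin{equation*}
m_0\E T_2^2\leq m_0\avg_k\E\xi_k^4\leq Cm_0m_*^4/\lambda^2\leq C/\lambda.
\end{equation*}

Third, on $\mathcal{N}$, the sets $\theta_k+B_J$ are pairwise disjoint.
By Lemma~\ref{lem.local}, the $\delta_J(\theta_k)$ are conditionally independent and their sines have mean zero.
Hence $\E_0T_3^2\leq C(\bar F(\theta)^2+\bar F(\theta)/n_*)$, where $\bar F(\theta)=\avg_kF(\theta_k)$.
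The function $F$ is independent of $b_*$, and on $\mathcal{G}$ it satisfies \eqref{eq.good}.
Conditioning on such an $F$ and applying Lemma~\ref{lem.average}, we obtain
\begin{equation*}
m_0\E\big[\mathbf{1}_\mathcal{G}\avg_\theta T_3^2\big]
\leq\frac{C}{\lambda}\Big(\frac{K^2m_0^{19}}{\lambda}+\frac{Km_0^{10}}{n_*}\Big)\leq\frac{C}{\lambda}.
\end{equation*}
The last step uses $K^2m_0^{19}\leq\lambda^{2/3+0.19}\leq\lambda$ and $Km_0^{10}\leq\min\{\bar m^{11},\lambda^{1/3+0.1}\}\leq m_*^7$.

Fourth, since $\theta_0$ is uniform, so is each vertex of the path from $\theta_0$ to $\theta_0+h$.
By \eqref{eq.link}, \eqref{eq.good} and Cauchy--Schwarz,
\begin{equation*}
m_0\E\big[\mathbf{1}_\mathcal{G}\avg_\theta T_4^2\big]
\leq\bar m\,\E\big[\mathbf{1}_\mathcal{G}\avg\tau^2\big]
\leq\bar m\cdot C(Kq)^2\cdot\frac{K}{\lambda\bar m^2}
=\frac{CK^3}{q\lambda}\leq\frac{C}{\lambda}.
\end{equation*}
This proves \eqref{eq.goal}.
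\end{proof}

For $N\geq M^{1+\varepsilon}$ and $M$ large, the hypothesis holds with $K=\max\{K_0,\lceil c^{-1}\log_2(2/\varepsilon)\rceil\}$.
With $K=\lceil c^{-1}\log_2\log M\rceil$, it holds as soon as $N\geq eK^3M$, and the running time is $\mathcal{O}(N)+M^{1+o(1)}$.

The next result shows that additional masks cannot improve the rate.
Its proof is a standard application of Assouad's method~\cite{Tsy}; related bounds for Gaussian measurements appear in~\cite{CC,HLN}.

\begin{theorem}
\label{thm.minimax}
Suppose $N\geq M\geq2$.
Take any number of masks satisfying \eqref{eq.dose}, possibly random, and any estimator $\tilde x$.
Then for some unit vector $x$, we have $\dist(\tilde x,x)^2\geq(M-1)/(1600N)$ with probability at least $1/4$.
\end{theorem}

\begin{proof}
Put $a^2=(M-1)/(400N)$, draw $\sigma$ uniformly from $\{\pm1\}^{M-1}$, and consider the signal $x_\sigma=(\sqrt{1-a^2},\,a\sigma/\sqrt{M-1})$.
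If $\sigma$ and $\sigma'$ differ in one entry, then \eqref{eq.dose} gives
\begin{equation*}
\lambda\sum_{k,\theta}\big(|\widehat{d_kx_\sigma}(\theta)|-|\widehat{d_kx_{\sigma'}}(\theta)|\big)^2\leq N\|x_\sigma-x_{\sigma'}\|^2=\frac{1}{100}.
\end{equation*}
The two distributions of the data then have Hellinger affinity at least $e^{-1/200}$, and hence total variation distance at most $1/10$.
Choose $\tilde\sigma$ so that $x_{\tilde\sigma}$ is closest to $\tilde x$.
Each entry of $\tilde\sigma$ is wrong with probability at least $0.45$.
So with probability at least $0.2/0.75>1/4$, at least a quarter of the entries are wrong.
In that case $\dist(x_{\tilde\sigma},x_\sigma)\geq a$, and therefore $\dist(\tilde x,x_\sigma)\geq a/2$.
\end{proof}

Finally, we show that Theorem~\ref{thm.main} depends on the noise being random.
Photon noise perturbs the square root of each sufficiently bright intensity by an amount of order one.
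Consider instead an adversary who sees the masks and reports any intensities $y_k(\theta)\geq0$ with
\begin{equation}
\label{eq.budget}
\sum_{k,\theta}\Big(\sqrt{y_k(\theta)}-\sqrt{\lambda}\,|\widehat{d_kx}(\theta)|\Big)^2\leq M.
\end{equation}
This budget is comparable to the photon noise in a single bright pattern.
As in~\cite{GKK}, the obstruction comes from signals supported on one pixel.

\begin{theorem}
\label{thm.adversary}
Suppose $M\geq4$ and $N\leq\frac19M(M/4)^{2/K}$.
Take any $K$ masks satisfying \eqref{eq.dose}, possibly random, and any estimator $\tilde x$.
Then there are a unit vector $x$ and an adversary obeying \eqref{eq.budget} such that $\dist(\tilde x,x)\geq1/\sqrt2$ with probability at least $3/4$.
\end{theorem}

\begin{proof}
For the spike $x=\mathbf{1}_z$, we have $|\widehat{d_kx}(\theta)|=|d_k(z)|$, and the vector $(|d_k(z)|)_{k=1}^K$ lies in the unit ball of $\mathbb{R}^K$.
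This ball can be covered by at most $M/4$ balls of radius $r=3(4/M)^{1/K}$.
The adversary picks a center $a$ within $r$ of this vector and reports $y_k(\theta)=\lambda a_k^2$, which costs at most $Nr^2\leq M$.
Given the masks, the $M$ spikes now produce at most $M/4$ different data sets.
Distinct spikes are at distance $\sqrt2$, so any estimate is at distance less than $1/\sqrt2$ from at most one of them.
Averaged over $z$, the probability of such an estimate is therefore at most $1/4$.
\end{proof}

\section{Discussion}

The number of masks needed for stable phase retrieval depends on the noise.
Against an adversary, $K$ masks require a dose that exceeds $M$ by a factor of order at least $M^{2/K}$.
Against photon noise, a factor of $K^3M^{2^{-cK}}$ suffices, and from that point on the error is optimal up to a constant.
In particular, polarization can be stable without an expander graph.

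We have not shown that a bounded number of masks suffices when $N=\mathcal{O}(M)$.
The number of masks grows only because each level needs fresh shifts in order to apply Lemma~\ref{lem.average}.
Reusing shifts would require some other reason why dark frequencies cannot separate the Cayley graph.
The factor $K^3$ comes from dividing the dose among the levels, and it is likely an artifact of the proof.
Our constants are far too large for practical use, and we made no attempt to reduce them.
It also remains open whether the same guarantee holds for masks with independent entries from a continuous distribution, or for one fixed ensemble and all signals.

\end{document}
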